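\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\let\epsilon=\varepsilon

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HS}{{\mathrm{HS}}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{qu}{Question}
\newtheorem*{assumption*}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title[Sharp Wannier decay]{Sharp Wannier decay in every dimension}
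\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal pointwise decay of Wannier functions for every non-trivial Bloch bundle in every dimension $d$. The rate is $\mathcal O(|x|^{-(d+q)/2})$, where $q$ is the dimension of the lowest skeleton of the torus over which the bundle is non-trivial. It is attained by an orthonormal basis, and $\mathcal O$ cannot be replaced by $o$. For $d=2,3$, the best asymptotic constant is comparable to the square root of the Chern number. We also show that $(d+q)/2$ is the critical exponent for the Fourier decay of frames of a complex vector bundle over any closed manifold.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An isolated group of bands of a periodic Hamiltonian has an exponentially localized Wannier basis exactly when its Bloch bundle is trivial (see \cite{P07,Br07,Ku09}). For non-trivial bundles one asks for the best polynomial rate. In dimension two, the rate $\mathcal O(|x|^{-2})$ predicted by Thouless \cite{T84} was obtained by Li--Dong--Ledwith--Khalaf \cite{LDLK24} and Becker--Tao--Yang \cite{BTY25}. In dimension three, Becker--Tao--Yang obtained $\mathcal O(|x|^{-7/3})$ in \cite{BTY25}, and they recently reached the optimal exponent $5/2$ in \cite{BTY26}. Their constructions rely on the fact that, in these dimensions, the obstruction is carried by a line bundle and can be concentrated at points or on helices.

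Here we solve the problem for all dimensions and all Bloch bundles, with upper and lower bounds that agree up to a constant factor. In dimensions two and three we also find how this constant depends on the Chern class. The same method identifies the critical exponent in the question \cite[Question~2]{BTY25} about frames over manifolds, for complex bundles over a closed base.

\subsection{Background and main results}
Let $d\ge2$, let $\Gamma\subset\RR^d$ be a lattice with dual lattice $\Gamma^*$, and let $\mathcal H=L^2(\RR^d/\Gamma)$. Our setting is that of \cite{BTY25}.

\begin{assumption*}
The orthogonal projections $P(k)$ on $\mathcal H$ have finite rank $r$, are real analytic in $k\in\RR^d$, and have range in $C^\infty(\RR^d/\Gamma)$. With $\tau(\gamma^*)=e^{-i\langle\gamma^*,x\rangle}$, they satisfy
\begin{equation}\tag{A}\label{eq:A}
P(k+\gamma^*)=\tau(\gamma^*)P(k)\tau(\gamma^*)^{-1},\qquad \gamma^*\in\Gamma^*.
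\end{equation}
\end{assumption*}

By \eqref{eq:A}, the spaces $\ran P(k)$ form a complex vector bundle $\mathcal E$ over $\RR^d/\Gamma^*\cong\TT^d$, the \textbf{Bloch bundle}. Consider the space of those $\psi\in L^2(\RR^d)$ whose Bloch transform
\[
(\mathcal B\psi)(k,x)=\sum_{\gamma\in\Gamma}e^{-i\langle k,x+\gamma\rangle}\psi(x+\gamma)
\]
lies in $\ran P(k)$ for a.e.\ $k$. A \textbf{Wannier basis} is an orthonormal basis of this space of the form $\mathcal W=\{\psi_a(\bullet-\gamma):\gamma\in\Gamma,\ 1\le a\le r\}$. Its decay turns out to be governed by a single integer.

\begin{defi}\label{def:q}
Let $\mathcal E$ be a non-trivial complex vector bundle over a closed $d$-dimensional manifold $M$. The \emph{obstruction degree} $q(\mathcal E)$ is the least $q$ such that $\mathcal E$ is non-trivial over the $q$-skeleton of a cell decomposition of $M$.
\end{defi}

This number does not depend on the decomposition, and $2\le q(\mathcal E)\le d$. On a torus, $q(\mathcal E)=2j$ if $c_j(\mathcal E)$ is the first non-zero Chern class (Proposition~\ref{prop:chern}). Non-trivial bundles whose Chern classes all vanish are covered as well by our main result:

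\begin{theo}\label{theo:main}
Let $\mathcal E$ be a non-trivial Bloch bundle of rank $r$ over $\TT^d$, and let $q=q(\mathcal E)$.
\begin{enumerate}
\item[(i)] There is a Wannier basis such that
\[
|\psi_a(x)|\le C\langle x\rangle^{-\frac{d+q}{2}},\qquad x\in\RR^d,\quad 1\le a\le r,
\]
and such that $\psi_a$ decays exponentially for $1\le a\le r-\lfloor d/2\rfloor$.
\item[(ii)] There is $c>0$ such that every Wannier basis satisfies
\[
\sum_{a=1}^r\int_{|x|>R}|\psi_a(x)|^2\,dx\ge cR^{-q},\qquad R\ge1.
\]
In particular, no Wannier basis has $\psi_a(x)=o(|x|^{-(d+q)/2})$ for all $a$.
\end{enumerate}
\end{theo}

Thus the optimal exponent is $1+d/2$ whenever $c_1(\mathcal E)\neq0$. For $d=4$ it equals $3$ if $c_1\ne0$, and $4$ if $c_1=0$ and $c_2\neq0$. For $d=2,3$, part (i) gives back the known rates by a different construction.

In these two dimensions we can say more. Fix a basis of $\Gamma$ and let $\Omega$ be the cell that it spans. Let $m_{ij}$ be the Chern numbers of $\mathcal E$ on the coordinate two-tori, and put $|c_1(\mathcal E)|=\max_{i<j}|m_{ij}|$. We measure the constant in front of the optimal power by
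\[
K(\mathcal W):=\limsup_{\Gamma\ni\gamma\to\infty}\ |\gamma|^{\frac{d+2}{2}}\Big(\sum_{a=1}^r\|\psi_a\|^2_{L^2(\gamma+\Omega)}\Big)^{1/2}.
\]
For the basis of \cite[Theorem~1]{BTY25}, this quantity is proportional to $|c_1(\mathcal E)|$. The best possible order is the square root:

\begin{theo}\label{theo:const}
Let $d\in\{2,3\}$. There is a constant $C_\Gamma$, depending only on the lattice and its chosen basis, such that for every non-trivial Bloch bundle, of any rank:
\begin{enumerate}
\item[(i)] some Wannier basis as in Theorem~\ref{theo:main}\,(i) has $K(\mathcal W)\le C_\Gamma|c_1(\mathcal E)|^{1/2}$;
\item[(ii)] every Wannier basis has $K(\mathcal W)\ge C_\Gamma^{-1}|c_1(\mathcal E)|^{1/2}$.
\end{enumerate}
\end{theo}

Finally, let $\mathcal E$ be a smooth Hermitian vector bundle over a closed manifold $M$. Following \cite[Question~2]{BTY25}, we call $\alpha\in\RR$ \emph{admissible} if $\mathcal E$ has a measurable orthonormal frame $s_1,\dots,s_r$ such that
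\[
\mathcal F(\chi s_a)(\xi)=\mathcal O(|\xi|^{-\alpha}),\qquad |\xi|\to\infty,
\]
in every coordinate chart $U$, for every smooth trivialization over $U$ and every $\chi\in C_c^\infty(U)$.

\begin{theo}\label{theo:mfd}
Let $\mathcal E$ be a non-trivial smooth Hermitian vector bundle over a closed manifold of dimension $d$, and let $q=q(\mathcal E)$. Then
\[
\sup\{\alpha:\alpha\text{ is admissible}\}=\frac{d+q}{2}.
\]
One frame serves for all $\alpha<(d+q)/2$. If $q=d$, the supremum is attained.
\end{theo}

\subsection{Wannier decay and Fourier coefficients of Bloch frames}
\label{sec:frames}
Let $\gamma_1,\dots,\gamma_d$ be the basis of $\Gamma$. The coordinates $k_i=\langle k,\gamma_i\rangle/2\pi$ identify $\RR^d/\Gamma^*$ with $\TT^d=\RR^d/\ZZ^d$. Identifying $\mathcal H$ with $L^2(\Omega)$, we set
\[
\Pi(k):=e^{i\langle k,x\rangle}P(k)e^{-i\langle k,x\rangle}.
\]
By \eqref{eq:A}, this is a real analytic family of projections on $\TT^d$, and $\ran\Pi\cong\mathcal E$.

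\begin{defi}
A \emph{frame} for a family $\Pi$ of rank $r$ projections on a Hilbert space $\mathcal H$ is a measurable map $k\mapsto u(k)\in L(\CC^r,\mathcal H)$ such that $u(k)$ is an isometry onto $\ran\Pi(k)$ for a.e.\ $k$. We denote its columns by $u_1,\dots,u_r$.
\end{defi}

The map $\psi\mapsto e^{i\langle k,x\rangle}\mathcal B\psi$ is unitary from $L^2(\RR^d)$ onto $L^2(\TT^d;L^2(\Omega))$, and it turns lattice translations into multiplication by characters. Hence $u_a=e^{i\langle k,x\rangle}\mathcal B\psi_a$ defines a one-to-one correspondence between generators of Wannier bases and frames for $\Pi$ (cf.~\cite{Ku09}). Under this correspondence,
\begin{equation}\label{eq:dictionary}
\widehat{u}_a(\xi)=\psi_a(\bullet+\gamma)|_\Omega,\qquad \gamma=-\sum_i\xi_i\gamma_i,\quad \xi\in\ZZ^d.
\end{equation}

For $d\le3$, Monaco--Panati--Pisante--Teufel \cite{MPPT18} proved that a non-trivial bundle has frames in $H^s$ for all $s<1$, but none in $H^1$. This is the sense in which the exponent $5/2$ is shown to be optimal in \cite{BTY26}. It leaves room for rates such as $|x|^{-5/2}(\log|x|)^{-1/2}$, which Theorem~\ref{theo:main}\,(ii) excludes. The two parts of Theorem~\ref{theo:main} also give the Sobolev threshold in any dimension:
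\[
\text{there is a Wannier basis with }\langle x\rangle^s\psi_a\in L^2\text{ for all }a
\quad\Longleftrightarrow\quad s<q(\mathcal E)/2.
\]
So for $d\ge4$, finite variance is equivalent to $c_1(\mathcal E)=0$, which is weaker than triviality.

The exponent arises as follows. One can choose a frame $u$ that is singular only on a union $\Sigma$ of flat subtori of codimension $q$. The region at distance about $h$ from $\Sigma$ consists of about $h^{q-d}$ cubes of side $h$, and each contributes $\mathcal O(h^d)$ to $\widehat u(\xi)$ at $|\xi|\sim h^{-1}$. Square-root cancellation among the cubes would give $h^{(d+q)/2}$. In \cite{BTY25,BTY26}, cancellation comes from bending $\Sigma$. We keep $\Sigma$ flat and multiply $u$ by a phase that gives each cube a sign of its own. The usual estimate for random signs loses a factor $\sqrt{\log|\xi|}$, so we choose the signs by a discrepancy argument, which has no such loss.

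On a general manifold all charts must be handled at once, and we leave one endpoint undecided.

\begin{qu}
In Theorem~\ref{theo:mfd} with $q<d$, is $(d+q)/2$ itself admissible? On a torus, the proof of Theorem~\ref{theo:main} reaches this exponent in affine charts.
\end{qu}

\smallsection{Other related works}
Exponential localization in dimension four and higher was studied by De~Nittis--Lein \cite{DL11} and Monaco--Roussign\'e \cite{MR22}. The idea of improving the decay by a singular scalar phase is used in \cite{BTY26}, where an explicit phase suppresses a caustic of the helix.

There are close analogues in time-frequency analysis. Nitzan--Olsen \cite{NO13} proved a quantitative Balian--Low theorem by comparing a Zak transform with a smoothed copy of it, and our lower bounds follow that strategy. Caragea--Pfander \cite{CP26} determined which modulation spaces contain Gabor frame windows for symplectically rational lattices, also using a modified phase. Their problem concerns the particular bundles given by the Zak transform, and their threshold for $M^\infty_s$, which is attained, has the same form as our exponent.

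The frame in Proposition~\ref{prop:frame} comes from a smooth version of the Federer--Fleming projection \cite{FF60}. Singularities on a dual skeleton, and restriction to generic skeleta, are familiar from the theory of Sobolev maps; see White \cite{Wh88} and Hang--Lin \cite{HL03}. Lemma~\ref{lem:signs} is a weighted, vector-valued variant of Spencer's theorem \cite{Sp85}, and we prove it by the Gaussian method of Gluskin \cite{Gl89} and Giannopoulos \cite{Gi97}. To our knowledge, Theorem~\ref{theo:main} for general Bloch bundles (apart from (i) for $d\le3$) and Theorems~\ref{theo:const} and~\ref{theo:mfd} are new.

\smallsection{Notations and conventions}
We write $\TT^n=\RR^n/\ZZ^n$, $\NN=\{1,2,\dots\}$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\widehat f(\xi)=\int f(k)e^{-2\pi ik\cdot\xi}\,dk$. Distances in $\TT^n$ are taken in the maximum norm $|\cdot|_\infty$. When a closed set $\Sigma\subset\TT^n$ is given, $\delta(k)$ is the distance from $k$ to $\Sigma$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm. Constants may change from line to line; those written $C_d$ or $C_n$ depend only on the dimension.

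\smallsection{Structure of the paper}
Section~\ref{sec:vb} contains the topological preliminaries and the general lower bound. In Section~\ref{sec:td} we construct the frame and the phase, and prove Theorem~\ref{theo:main}. Theorem~\ref{theo:const} is proved in Section~\ref{sec:t23} and Theorem~\ref{theo:mfd} in Section~\ref{sec:mfd}.

\section{Complex vector bundles and Wannier tails}
\label{sec:vb}

This section relates the obstruction degree to Chern classes, reduces pointwise bounds to bounds in $\mathcal H$, and shows that topology forces a slowly decaying Fourier tail.

\subsection{The obstruction degree and Chern classes}
By cellular approximation, $q(\mathcal E)$ is the least dimension of a finite cell complex $X$ that has a continuous map $f:X\to M$ with $f^*\mathcal E$ non-trivial. In particular it is independent of the cell decomposition of $M$.

We use a theorem of Peterson \cite{Pe59}: \emph{a complex vector bundle of rank $r$, over a finite complex of dimension at most $2r$ with torsion-free integral cohomology, is trivial if its Chern classes vanish.} Let $X^l$ be the $l$-skeleton of the product cell structure on $\TT^d$, that is, the union of the $l$-dimensional coordinate subtori. All cellular differentials vanish. Hence $H^*(X^l;\ZZ)$ is torsion-free, and restriction from $\TT^d$ is an isomorphism in degrees at most $l$.

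\begin{prop}\label{prop:chern}
Let $\mathcal E=\ran\Pi$ be a non-trivial Bloch bundle of rank $r$, and let $q=q(\mathcal E)$.
\begin{enumerate}
\item[(a)] If $c_j(\mathcal E)$, $j\ge1$, is the first non-zero Chern class, then $q=2j$. If all Chern classes vanish, then $q>2r$.
\item[(b)] Let $r'=\min(r,\lfloor d/2\rfloor)$. Then $\mathcal E$ has $r-r'$ real analytic orthonormal sections, and their orthogonal complement $\mathcal E'=\ran\Pi'$ in $\mathcal E$ is trivial over $X^{q-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The class $c_j(\mathcal E)$ is non-zero on $X^{2j}$, so $q\le2j$. On $X^{2j-1}$ all Chern classes vanish and $2j-1\le2r$, so $\mathcal E$ is trivial there by Peterson's theorem. If all Chern classes vanish, the same theorem applies to $X^{2r}$.

(b) If $r'=r$ there is nothing to prove, so let $r'=\lfloor d/2\rfloor<r$. A generic section of a complex bundle of rank greater than $d/2$ has no zeros. By induction, $\mathcal E$ has $r-r'$ smooth orthonormal sections. To make them analytic, approximate them uniformly by $\mathcal H$-valued trigonometric polynomials, apply $\Pi$, and orthonormalize. The complement $\mathcal E'$ has the same Chern classes as $\mathcal E$, and these vanish on $X^{q-1}$. Since $q-1\le d-1\le2r'$, Peterson's theorem applies again.
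\end{proof}

\subsection{Pointwise bounds}
The next lemma allows us to work only with the norm of $\mathcal H$.

\begin{lemm}\label{lem:pointwise}
Let $u$ be the frame of a Wannier basis. If $\|\widehat u_a(\xi)\|_{\mathcal H}=\mathcal O(\langle\xi\rangle^{-\alpha})$, then $\psi_a(x)=\mathcal O(\langle x\rangle^{-\alpha})$. If $u_a$ is real analytic, then $\psi_a$ decays exponentially.
\end{lemm}

\begin{proof}
We first show that, for $\varphi^0\in\mathcal H$, the function $\varphi(k)=P(k)\varphi^0$ is real analytic with values in $C(\RR^d/\Gamma)$. After a translation and rescaling, $\varphi$ is holomorphic near the closed unit polydisc with values in $\mathcal H$, and its Fourier coefficients $\varphi_\nu(z)$ in the variable $x$ have modulus at most $1$. The functions
\[
\phi_\nu(z)=\frac{\log|\varphi_\nu(z)|}{\log(2+|\nu|)}\le0,\qquad\nu\in\Gamma^*,
\]
are plurisubharmonic. They tend to $-\infty$ pointwise on $(-1,1)^d$ as $|\nu|\to\infty$, because $\varphi(k)\in C^\infty$ for real $k$. In one variable, a non-positive subharmonic function is bounded above, in either half-disc, by its integral over $(-1,1)$ against harmonic measure. Fatou's lemma, applied in one variable at a time, therefore gives $\phi_\nu\to-\infty$ at every point of the open polydisc. By Hartogs' lemma the convergence is locally uniform. So the Fourier series of $\varphi(z)$ converges in $C(\RR^d/\Gamma)$ locally uniformly in $z$, which proves the claim.

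Near any $k^0$ we have $P=F(F^*F)^{-1}F^*$, where $F(k)=P(k)F_0$ and $F_0:\CC^r\to\ran P(k^0)$ is unitary. Thus $P$ is real analytic with values in $L(\mathcal H,C(\RR^d/\Gamma))$. It follows that $\psi_a$ is continuous and that $\|\widehat\Pi(\eta)\|_{L^2(\Omega)\to L^\infty(\Omega)}\le Ce^{-c|\eta|}$. Since $u_a=\Pi u_a$,
\[
\|\widehat u_a(\xi)\|_{L^\infty(\Omega)}\le C\sum_{\eta\in\ZZ^d}e^{-c|\eta|}\,\|\widehat u_a(\xi-\eta)\|_{\mathcal H}.
\]
This convolution preserves both polynomial and exponential decay, and \eqref{eq:dictionary} completes the proof.
\end{proof}

\subsection{A lower bound for the tails}
For a measurable $u:\TT^n\to L(\CC^r,\mathcal H)$ with $\|u\|\le1$, put
\[
T_u(R):=\sum_{|\xi|>R}\|\widehat u(\xi)\|_{\HS}^2 .
\]
Fix $\chi\in C_c^\infty(\RR^n;[0,1])$ equal to $1$ on the unit ball, and define $u^R$ by $\widehat{u^R}(\xi)=\chi(\xi/R)\widehat u(\xi)$. Then $u^R$ is the convolution of $u$ with a rescaled Schwartz function, so
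\begin{equation}\label{eq:smoothing}
\|u^R\|\le C_n,\qquad\|\partial_iu^R\|\le C_nR,\qquad\int_{\TT^n}\|u-u^R\|_{\HS}^2\,dk\le T_u(R).
\end{equation}
We state the lower bound on an open subset of a torus, for later use with manifolds.

\begin{prop}\label{prop:lower}
Let $\Pi$ be a smooth family of rank $r$ orthogonal projections on an open set $N\subset\TT^n$. Let $X\subset N$ be a finite union of closed $q$-dimensional cubes over which $\ran\Pi$ is non-trivial. There is $c>0$ such that every $u$ as above that is a frame for $\Pi$ on $N$ satisfies $T_u(R)\ge cR^{-q}$ for all $R\ge1$.
\end{prop}

\begin{proof}
Choose $\eta\in(0,1/2)$ so that the closed $\eta$-neighbourhood $N_0$ of $X$ lies in $N$. On $N_0$ define
\[
v=\Pi u^R,\qquad f(k)=\max\Big(0,\ 1-\min_{|\zeta|=1}\|v(k)\zeta\|\Big).
\]
Since $u$ is an isometry and $u-v=\Pi(u-u^R)$, we have $f\le\|u-u^R\|$ a.e. By \eqref{eq:smoothing}, $f$ is $CR$-Lipschitz along segments in $N_0$, with $C$ independent of $u$.

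Let $|y|_\infty\le\eta$. The map $X\ni k\mapsto k+y$ is homotopic in $N$ to the inclusion, so $\ran\Pi$ is non-trivial over $X+y$. Hence $v$ fails to be injective at some point of $X+y$, and $f=1$ at that point. Then $f\ge1/2$ on a $q$-dimensional cube of side $c/R$ in $X+y$. If $\sigma$ denotes $q$-dimensional measure on $X$, we get
\[
\int_Xf(k+y)^2\,d\sigma(k)\ge cR^{-q}.
\]
Integration in $y$ gives $(2\eta)^ncR^{-q}\le\sigma(X)\int_{N_0}f^2\,dk\le\sigma(X)T_u(R)$.
\end{proof}

\section{Decay of Wannier functions on $\TT^d$}
\label{sec:td}

We construct a frame with singularities of codimension $q$, then a phase that depends on infinitely many signs, and finally we choose the signs. The first two steps are carried out in $\TT^n$, since Section~\ref{sec:mfd} needs them with $n>d$.

\subsection{A frame with singularities of codimension $q$}
For $1\le q\le n$, let
\[
\Sigma_0=\bigcup_{|I|=q}\{k\in\TT^n:k_i=0\text{ for all }i\in I\},
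\]
where $I$ runs over subsets of $\{1,\dots,n\}$.

\begin{prop}\label{prop:frame}
Let $\Pi$ be a smooth family of finite rank orthogonal projections on an open set $N\subset\TT^n$, and suppose that $\ran\Pi$ is trivial over every finite complex of dimension less than $q$ in $N$. Let $M\subset N$ be compact, and let $\ell\in\NN$ be such that the closed $3/\ell$-neighbourhood of $M$ lies in $N$. For $k^0\in\TT^n$, put
\[
\Sigma=\{k\in\TT^n:\ell(k-k^0)\in\Sigma_0\}.
\]
Then $\Pi$ has a smooth frame $u$ on $M'\setminus\Sigma$, where $M'$ is the open $1/\ell$-neighbourhood of $M$, such that
\begin{equation}\label{eq:symbol}
\|\partial^\alpha u(k)\|\le C_\alpha\,\delta(k)^{-|\alpha|}\quad\text{for every multi-index }\alpha.
\end{equation}
\end{prop}

\begin{proof}
We begin by pushing $\TT^n\setminus\Sigma_0$ into a $(q-1)$-skeleton. Represent points by $k\in[-\frac12,\frac12]^n$, so that the distance to $\Sigma_0$ is $\delta_0(k)=\min_{|I|=q}\max_{i\in I}|k_i|$. Set
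\[
\sigma_I=\sum_{i\in I}\sin^2(\pi k_i),\qquad
\rho=\frac{1}{4\pi\sqrt q}\Big(\sum_{|I|=q}\sigma_I^{-1}\Big)^{-1/2}.
\]
Then $c\delta_0\le\rho\le\delta_0/4\le1/8$. From $|\partial^\alpha\sigma_I|\le C_\alpha\sigma_I^{1-|\alpha|/2}$ we obtain $|\partial^\alpha\rho^{-1}|\le C_\alpha\delta_0^{-1-|\alpha|}$. Take a smooth $\beta:\RR\to[-\frac12,\frac12]$ with $\beta(t)=\pm\frac12$ for $\pm t\ge1$, and define
\[
D_i(k)=\beta\big(k_i/\rho(k)\big)-k_i .
\]
Near $k_i=\pm\frac12$ this equals $\pm\frac12-k_i$, so $D$ is a smooth map $\TT^n\setminus\Sigma_0\to[-1,1]^n$. The derivatives of $\beta(k_i/\rho)$ vanish unless $|k_i|\le\rho$, and therefore $|\partial^\alpha D|\le C_\alpha\delta_0^{-|\alpha|}$. At most $q-1$ indices satisfy $|k_i|<\delta_0(k)$. Hence at most $q-1$ coordinates of $k+D(k)$ differ from $\frac12$ modulo $1$.

Now let $y(k)=\ell^{-1}D(\ell(k-k^0))$, and consider the cubical grid with vertices $k^0+\ell^{-1}(\ZZ+\frac12)^n$. Let $Y\subset N$ be the union of its closed cells of dimension at most $q-1$ that meet the closed $2/\ell$-neighbourhood of $M$. Then $k+y(k)\in Y$ for all $k\in M'\setminus\Sigma$. By hypothesis $\Pi$ has a continuous frame on $Y$. If $e_0$ is a smooth map that is uniformly close to it on $Y$, then $e=\Pi e_0(e_0^*\Pi e_0)^{-1/2}$ is a smooth frame near $Y$.

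Let $\mathcal T(k,y):\ran\Pi(k+y)\to\ran\Pi(k)$ be parallel transport along $t\mapsto k+(1-t)y$ for the unitary connection $\Pi\circ d$. The map $(k,y)\mapsto\mathcal T(k,y)e(k+y)$ is smooth near the compact set
\[
\{(k,y):k\in\overline{M'},\ |y|_\infty\le1/\ell,\ k+y\in Y\}.
\]
So $u(k)=\mathcal T(k,y(k))\,e(k+y(k))$ is a smooth frame, and \eqref{eq:symbol} follows from the chain rule.
\end{proof}

\subsection{A phase with free signs}
\label{sec:phase}
Let $\Sigma\subset\TT^n$ be closed and non-empty. Fix $h_0$ with $1/h_0\in4\NN$, and for $j\ge0$ put
\[
h_j=2^{-j}h_0,\qquad S_j=\{p\in h_j\ZZ^n/\ZZ^n:3h_j\le\delta(p)\le9h_j\}.
\]
Suppose that each $S_j$ is partitioned into finitely many \emph{classes of scale $h_j$}, each contained in a coset of $2h_j\ZZ^n/\ZZ^n$. List all classes as $\mathcal C_1,\mathcal C_2,\dots$, in order of increasing $j$.

\begin{lemm}\label{lem:phase}
To every choice of signs $\epsilon_{l,p}\in\{\pm1\}$, $l\ge1$, $p\in\mathcal C_l$, one can associate a smooth function $g$ on $\TT^n\setminus\Sigma$ with $|g|=1$ and a locally finite expansion
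\begin{equation}\label{eq:expansion}
g=g_0+\sum_{l\ge1}\sum_{p\in\mathcal C_l}\epsilon_{l,p}\,g_{l,p}
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] The partial sums in $l$, including $g_0$, are bounded by $1$. The function $g_0$ is smooth and vanishes where $0<\delta\le8h_0$.
\item[(b)] The function $g_{l,p}$ depends only on the signs of the classes $\mathcal C_1,\dots,\mathcal C_{l-1}$.
\item[(c)] If $\mathcal C_l$ has scale $h$, then $g_{l,p}$ is supported in $\{|k-p|_\infty<h\}\subset\{2h<\delta<10h\}$, and $|\partial^\alpha g_{l,p}|\le Ch^{-|\alpha|}$ with $C$ depending only on $n$ and $\alpha$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix a real $\theta\in C_c^\infty((-1,1)^n)$ equal to $\pi/2$ on $[-\frac12,\frac12]^n$. For a class $\mathcal C_l$ of scale $h$, let
\[
\theta_{l,p}(k)=\theta\Big(\frac{k-p}{h}\Big),\qquad\Theta_l=\sum_{p\in\mathcal C_l}\epsilon_{l,p}\theta_{l,p}.
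\]
A point $k\notin\Sigma$ lies in the support of $\theta_{l,p}$ only if $\delta(k)/10<h<\delta(k)/2$. So the supports form a locally finite family off $\Sigma$. Each point lies in at most $3\cdot2^n$ of them, and these have comparable scales. Within one class the supports are disjoint. Consequently $\cos\Theta_l$ does not depend on the signs, while $\sin\Theta_l=\sum_p\epsilon_{l,p}\sin\theta_{l,p}$. Define
\[
g=\prod_{l\ge1}e^{i\Theta_l},\qquad g_l=\prod_{l'\le l}e^{i\Theta_{l'}}\prod_{l'>l}\cos\Theta_{l'},\quad l\ge0.
\]
Then $|g_l|\le1$, and on any compact set disjoint from $\Sigma$ we have $g_l=g$ for large $l$. Moreover $g_l-g_{l-1}=\sum_p\epsilon_{l,p}g_{l,p}$, where
\[
g_{l,p}=i\sin\theta_{l,p}\prod_{l'<l}e^{i\Theta_{l'}}\prod_{l'>l}\cos\Theta_{l'}.
\]
This gives \eqref{eq:expansion} and (b). Property (c) follows from the bounded overlap and the Leibniz rule.

Finally, suppose that $0<\delta(k)\le8h_0$, and choose $j$ with $4h_j<\delta(k)\le8h_j$. A point $p\in h_j\ZZ^n/\ZZ^n$ nearest to $k$ belongs to $S_j$, and hence to some class $\mathcal C_l$ of scale $h_j$. Since $\theta_{l,p}(k)=\pi/2$, we have $\cos\Theta_l(k)=0$ and $g_0(k)=0$.
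\end{proof}

By (b), the signs can be chosen one class at a time, and each step is a linear problem.

\subsection{Choice of the signs}
We use the Gaussian correlation inequality of Royen \cite{Ro14} (see also \cite{LM17}): \emph{the standard Gaussian measure $\mu$ on $\RR^s$ satisfies $\mu(A\cap A')\ge\mu(A)\mu(A')$ for all closed convex sets $A,A'$ that are symmetric about the origin.}

\begin{lemm}\label{lem:signs}
Let $S$ be a set with at most $L$ elements and let $\mathcal I$ be a countable set. Let $v_{\iota,p}$, for $\iota\in\mathcal I$ and $p\in S$, be vectors of norm at most $1$ in a Hilbert space. If $t_\iota\ge1$ and $\sum_\iota e^{-t_\iota^2}\le L$, then there are signs $\epsilon_p$ such that
\[
\Big\|\sum_{p\in S}\epsilon_pv_{\iota,p}\Big\|\le Ct_\iota\sqrt L\qquad\text{for all }\iota\in\mathcal I,
\]
where $C$ is an absolute constant.
\end{lemm}

\begin{proof}
Let $S'\subset S$ have $s\ge1$ elements. We first assign signs to more than a quarter of them. The quadratic form $Q_\iota(x)=\|\sum_{p\in S'}x_pv_{\iota,p}\|^2$ on $\RR^{S'}$ has eigenvalues $\lambda_j\ge0$ with $\sum\lambda_j\le s$. Hence
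\[
\int e^{Q_\iota/4s}\,d\mu=\prod_j\Big(1-\frac{\lambda_j}{2s}\Big)^{-1/2}\le\sqrt2.
\]
Put $\tau_\iota=t_\iota^2+\log(64L/s)$ and $A_\iota=\{Q_\iota\le4s\tau_\iota\}$. By Markov's inequality,
\[
1-\mu(A_\iota)\le\frac{\sqrt2\,s}{64L}\,e^{-t_\iota^2}.
\]
These numbers are at most $1/2$, and their sum is at most $s/32$. We have $1-t\ge e^{-2t}$ on $[0,\frac12]$, so the correlation inequality shows that $A=\bigcap_\iota A_\iota$ has $\mu(A)\ge e^{-s/16}$.

Since $A$ is symmetric, $\mu(A+z)=e^{-|z|^2/2}\int_A\cosh(x\cdot z)\,d\mu(x)\ge e^{-|z|^2/2}\mu(A)$. Therefore
\[
\sum_{\epsilon\in\{\pm1\}^{S'}}\mu(A+\epsilon/4)\ge2^se^{-3s/32}>2^se^{-s/8},
\]
and some point lies in more than $2^se^{-s/8}$ of the sets $A+\epsilon/4$. By Hoeffding's inequality, at most $2^se^{-s/8}$ sign vectors differ from a given one in at most $s/4$ places. So there are $\epsilon,\epsilon'$ that differ in more than $s/4$ places and for which $A+\epsilon/4$ meets $A+\epsilon'/4$. The vector $x=(\epsilon-\epsilon')/2\in\{0,\pm1\}^{S'}$ has more than $s/4$ non-zero entries and lies in $4A$. Thus
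\[
\Big\|\sum_{p\in S'}x_pv_{\iota,p}\Big\|\le8\sqrt{s\tau_\iota}\le Ct_\iota\sqrt L\,(s/L)^{1/4}\qquad\text{for all }\iota.
\]
Start with $S'=S$, keep the non-zero entries of $x$ as signs, and repeat with the remaining elements. After $j$ steps $s/L\le(3/4)^j$, so the sum of the bounds is at most $Ct_\iota\sqrt L$.
\end{proof}

When $\Sigma$ is a union of subgroups, each class can be placed in a coset of a finite group. The group has only as many characters as elements, and this is why no logarithm appears in the next result.

\begin{prop}\label{prop:flat}
Let $\mathcal J$ be a non-empty family of $q$-element subsets of $\{1,\dots,d\}$, where $q\ge1$, and let
\[
\Sigma=\bigcup_{I\in\mathcal J}H_I,\qquad H_I=\{k\in\TT^d:b_{I,i}k_i=0\text{ in }\RR/\ZZ\text{ for all }i\in I\},
\]
with $b_{I,i}\in\NN$ and $\prod_{i\in I}b_{I,i}\le b$. Let $u$ be a smooth function on $\TT^d\setminus\Sigma$ with values in a Hilbert space. Suppose that $\|\partial^\alpha u\|\le B\delta^{-|\alpha|}$ for $|\alpha|\le d+2$ wherever $\delta$ is sufficiently small. Then there is a smooth $g:\TT^d\setminus\Sigma\to\CC$ with $|g|=1$ such that
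\[
\limsup_{|\xi|\to\infty}\,|\xi|^{\frac{d+q}{2}}\|\widehat{gu}(\xi)\|\le C_dB\sqrt b.
\]
\end{prop}

\begin{proof}
Choose $h_0$ such that $1/h_0$ is a multiple of every $4b_{I,i}$ and the bounds on $u$ hold for $\delta<10h_0$. For $h=h_j$, the group $G_I=H_I\cap(2h\ZZ^d/\ZZ^d)$ has at most $bh^{q-d}$ elements, and every point of $H_I$ is within distance $h$ of it. Hence $S_j$ is covered by the cosets $hz+G_I$ with $I\in\mathcal J$, $z\in\ZZ^d$ and $|z|_\infty\le10$. We partition $S_j$ into at most $C_d$ classes, each contained in one such coset, and apply Lemma~\ref{lem:phase}.

Suppose that the signs of $\mathcal C_1,\dots,\mathcal C_{l-1}$ have been chosen. Let $\mathcal C_l$ have scale $h$ and lie in $p_0+G$, where $G=G_I$. The functions $f_p=g_{l,p}u$, $p\in\mathcal C_l$, are now determined. The rescaled functions $y\mapsto f_p(p+hy)$ on $[-2,2]^d$ are supported in $(-1,1)^d$ and have $C^{d+2}$ norm at most $C_dB$. Fix $\chi\in C_c^\infty((-2,2)^d)$ equal to $1$ on $[-1,1]^d$. Expanding in a Fourier series on $[-2,2]^d$, we get
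\[
f_p(p+hy)=\chi(y)\sum_{\nu\in\ZZ^d}c_{p,\nu}e^{2\pi i\nu\cdot y/4},\qquad\|c_{p,\nu}\|\le C_dB\langle\nu\rangle^{-d-2}.
\]
It follows that, for $\xi\in\ZZ^d$,
\begin{equation}\label{eq:class-ft}
\sum_{p\in\mathcal C_l}\epsilon_{l,p}\widehat{f_p}(\xi)
=h^de^{-2\pi ip_0\cdot\xi}\sum_{\nu\in\ZZ^d}\widehat\chi(h\xi-\nu/4)\sum_{p\in\mathcal C_l}\epsilon_{l,p}\,\omega_\xi(p-p_0)\,c_{p,\nu},
\end{equation}
where $\omega_\xi$ is the character $k\mapsto e^{-2\pi ik\cdot\xi}$ of $G$.

We apply Lemma~\ref{lem:signs} with $S=\mathcal C_l$ and $L=|G|$. The indices are the pairs $\iota=(\omega,\nu)$, where $\omega$ is a character of $G$ and $\nu\in\ZZ^d$. We take
\[
v_{\iota,p}=(C_dB)^{-1}\langle\nu\rangle^{d+2}\,\omega(p-p_0)\,c_{p,\nu},\qquad t_\iota=C'_d\langle\nu\rangle,
\]
with $C'_d\ge1$ so large that $\sum_\nu e^{-(C'_d)^2\langle\nu\rangle^2}\le1$. There are $|G|$ characters, so $\sum_\iota e^{-t_\iota^2}\le L$. The lemma gives signs for which the innermost sum in \eqref{eq:class-ft} has norm at most $C_dB|G|^{1/2}\langle\nu\rangle^{-d-1}$, for all $\xi$ and $\nu$. Since $|\widehat\chi(\eta)|\le C_d\langle\eta\rangle^{-2d-2}$ and $\langle h\xi\rangle\le2\langle\nu\rangle\langle h\xi-\nu/4\rangle$, summation in $\nu$ yields
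\[
\Big\|\sum_{p\in\mathcal C_l}\epsilon_{l,p}\widehat{f_p}(\xi)\Big\|\le C_dB\sqrt b\;h^{\frac{d+q}{2}}\langle h\xi\rangle^{-d-1}.
\]

This defines all signs recursively, and hence $g$. As $u$ is bounded and $\Sigma$ has measure zero, Lemma~\ref{lem:phase}\,(a) allows us to integrate \eqref{eq:expansion} against $ue^{-2\pi ik\cdot\xi}$ term by term. There are at most $C_d$ classes per scale, and $0<(d+q)/2<d+1$, so
\[
\|\widehat{gu}(\xi)-\widehat{g_0u}(\xi)\|\le C_dB\sqrt b\sum_{j\ge0}h_j^{\frac{d+q}{2}}\langle h_j\xi\rangle^{-d-1}\le C_dB\sqrt b\,|\xi|^{-\frac{d+q}{2}}.
\]
The function $g_0u$ extends smoothly by zero across $\Sigma$, so $\widehat{g_0u}(\xi)=\mathcal O(|\xi|^{-\infty})$.
\end{proof}

We now have all the ingredients for the main result.

\begin{proof}[Proof of Theorem \ref{theo:main}]
(i) Take the analytic sections and the projection $\Pi'$ of Proposition~\ref{prop:chern}\,(b). By cellular approximation, $\Pi'$ satisfies the hypothesis of Proposition~\ref{prop:frame} with $M=N=\TT^d$, $\ell=1$ and $k^0=0$. We obtain a frame $u$ for $\Pi'$ that satisfies \eqref{eq:symbol} with $\Sigma=\Sigma_0$. Regard $u$ as a function with values in $\mathcal H^{r'}$, and let $g$ be given by Proposition~\ref{prop:flat} with $b=1$. Then $gu$ is again a frame for $\Pi'$, and $\widehat{gu}(\xi)=\mathcal O(\langle\xi\rangle^{-(d+q)/2})$. Together with the $r-r'$ analytic sections it forms a frame for $\Pi$. Lemma~\ref{lem:pointwise} gives the stated decay of the corresponding Wannier functions.

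(ii) Let $u$ be the frame of any Wannier basis. By \eqref{eq:dictionary} there is $C\ge1$, depending only on the lattice basis, such that
\[
\sum_{a=1}^r\int_{|x|>R}|\psi_a|^2\,dx\ge T_u(CR),\qquad R\ge1.
\]
Proposition~\ref{prop:lower}, with $N=\TT^d$ and $X=X^q$, bounds the right-hand side below by $cR^{-q}$. If every $\psi_a$ were $o(|x|^{-(d+q)/2})$, the left-hand side would be $o(R^{-q})$.
\end{proof}

\section{Size of Wannier tails on $\TT^2$ and $\TT^3$}
\label{sec:t23}

In this section we keep track of the Chern numbers
\begin{equation}\label{eq:chern}
m_{ij}=\frac{\sqrt{-1}}{2\pi}\int_{\TT^d}\tr\big(\Pi[\partial_i\Pi,\partial_j\Pi]\big)\,dk .
\end{equation}
We first sharpen Proposition~\ref{prop:lower} in the case $q=2$. The estimate holds in every dimension, and its constant is independent of the rank.

\begin{prop}\label{prop:chern-lower}
Every frame $u$ for $\Pi$ satisfies $|c_1(\mathcal E)|\le C_dR^2\,T_u(R)$ for all $R\ge1+\max_{i,k}\|\partial_i\Pi(k)\|$.
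\end{prop}

\begin{proof}
Let $v=\Pi u^R$ and $A=v^*v$. By \eqref{eq:smoothing}, both have norm at most $C_d$, and their first derivatives have norm at most $C_dR$. Let $n_0(k)$ be the number of eigenvalues of $A(k)$ in $[0,\frac14]$, counted with multiplicity. Each corresponding unit eigenvector $\zeta$ satisfies $\|(u-v)\zeta\|\ge\frac12$. Hence $n_0\le4\|u-v\|_{\HS}^2\le4\|u-u^R\|_{\HS}^2$ a.e., and
\begin{equation}\label{eq:count}
\int_{\TT^d}n_0(k)\,dk\le4T_u(R).
\end{equation}

Fix a smooth real function $\vartheta$ with $\vartheta(t)=0$ for $t\le\frac18$ and $\vartheta(t)=\pi/2$ for $t\ge\frac14$. Put $f_1(t)=t^{-1/2}\sin\vartheta(t)$ and $f_2(t)=\cos\vartheta(t)$. Since $tf_1^2+f_2^2=1$, the map
\[
V=\big(vf_1(A),\,f_2(A)\big):\CC^r\to\mathcal H\oplus\CC^r
\]
is an isometry, and it is smooth on all of $\TT^d$. We have $\|\partial_iV\|\le C_dR$. To see this, cut off $f_1,f_2$ away from $[0,C_d]$, write $f(A)=\int\widehat f(t)e^{2\pi itA}\,dt$, and use $\|\partial_ie^{2\pi itA}\|\le2\pi|t|\,\|\partial_iA\|$. The range of $Q=VV^*$ is a trivial bundle, so the integral \eqref{eq:chern} vanishes when $\Pi$ is replaced by $Q$.

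Regard $\Pi$ as the projection $\Pi\oplus0$ on $\mathcal H\oplus\CC^r$. The map $V$ sends eigenvectors of $A$ with eigenvalue greater than $\frac14$ into $\ran\Pi$. So $\ran Q\cap\ran\Pi$ has dimension at least $r-n_0$, and $\rank(Q-\Pi)\le2n_0$. We have $n_0(k')\le n_0(k)$ for $k'$ near $k$. Thus the difference quotients of $Q-\Pi$ at $k$ have rank at most $4n_0(k)$ for small increments, and so do their limits $\partial_i(Q-\Pi)(k)$. Replacing $\Pi$ by $Q$ one factor at a time, we obtain
\[
\big|\tr\big(\Pi[\partial_i\Pi,\partial_j\Pi]\big)-\tr\big(Q[\partial_iQ,\partial_jQ]\big)\big|\le C_dR^2n_0,
\]
since each of the three differences has rank at most $8n_0$ and norm at most $C_dR^2$. Integrating and using \eqref{eq:count} proves the proposition.
\end{proof}

For the upper bound we use equally spaced vortices of degree $\pm1$, so that the singular set is still a union of subgroups.

\begin{proof}[Proof of Theorem \ref{theo:const}]
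Since $d\le3$, Proposition~\ref{prop:chern}\,(b) has $r'=1$. The complement $\mathcal E'$ is a non-trivial line bundle, so $c_1(\mathcal E)=c_1(\mathcal E')\neq0$ and $q=2$.

(i) For $m\ne0$, let $\mathcal L_m$ be the line bundle over $\CC/(\ZZ+\sqrt{-1}\,\ZZ)$ associated with the divisor $\operatorname{sgn}(m)\sum_{l=1}^{|m|}[\,l/|m|\,]$, with any smooth Hermitian metric. Its Chern number is $m$. Dividing the canonical meromorphic section by its norm gives a unit section that is smooth off the divisor. Near a point $z_0$ of the divisor, this section is a smooth unit section multiplied by
\begin{equation}\label{eq:vortex}
\big((z-z_0)/|z-z_0|\big)^{\pm1}.
\end{equation}
For each pair $i<j$ with $m_{ij}\ne0$, pull back $\mathcal L_{m_{ij}}$ by the map $k\mapsto z=k_i+\sqrt{-1}\,k_j$. The tensor product of these pullbacks has the same first Chern class as $\mathcal E'$, so it is smoothly and unitarily isomorphic to $\mathcal E'$. We obtain a unit section $u$ of $\mathcal E'$ that is smooth off
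\[
\Sigma=\bigcup_{i<j,\ m_{ij}\ne0}\{k\in\TT^d:|m_{ij}|k_i=0,\ k_j=0\}.
\]

Near any point of $\Sigma$, the section $u$ is a smooth $\mathcal H$-valued function of norm one multiplied by at most three factors \eqref{eq:vortex}, each with $|z-z_0|\ge\delta$. By compactness and the Leibniz rule, for small $\delta$ and $|\alpha|\le d+2$,
\[
\|\partial^\alpha u\|\le(C_d+C\delta)\,\delta^{-|\alpha|},
\]
where only $C$ depends on the bundle. So Proposition~\ref{prop:flat} applies with $q=2$, $B=C_d+1$ and $b=|c_1(\mathcal E)|$. Complete $gu$ to a frame with the $r-1$ analytic sections. By Lemma~\ref{lem:pointwise}, the resulting Wannier basis is as in Theorem~\ref{theo:main}\,(i). By \eqref{eq:dictionary}, it has $K(\mathcal W)\le C_\Gamma|c_1(\mathcal E)|^{1/2}$.

(ii) Let $u$ be the frame of a Wannier basis with $K(\mathcal W)<\infty$. By \eqref{eq:dictionary} and the bound $\sum_{|\xi|>R}|\xi|^{-d-2}\le C_dR^{-2}$,
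\[
\limsup_{R\to\infty}R^2\,T_u(R)\le C_\Gamma K(\mathcal W)^2 .
\]
The claim now follows from Proposition~\ref{prop:chern-lower}.
\end{proof}

\section{Decay of frames on closed manifolds}
\label{sec:mfd}

We embed the manifold in a torus and reuse the constructions of Section~\ref{sec:td}. The characters are now replaced by all smooth oscillating functions. To count these, let $\mathcal F_m$ be the set of real functions on $M$ with $C^m$ norm at most $1$. We use the estimate of Kolmogorov--Tikhomirov \cite{KT61}, applied in finitely many charts: \emph{for $0<\eta<1$, the set $\mathcal F_m$ contains an $\eta$-net for the uniform norm with at most $\exp(C_m\eta^{-d/m})$ elements.} In this section constants may depend on $M$ and $\mathcal E$.

\begin{proof}[Proof of Theorem \ref{theo:mfd}]
Embed $M$ in some $\TT^n$, and let $\pi:N\to M$ be the retraction of a tubular neighbourhood. Embed $\mathcal E$ isometrically in a trivial bundle $M\times\mathcal H$ with $\dim\mathcal H<\infty$. For $k\in N$, let $\Pi(k)$ be the orthogonal projection onto $\mathcal E_{\pi(k)}$.

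\smallskip
\emph{No exponent above $(d+q)/2$ is admissible.}
Suppose that a frame $u$ has such an exponent. Then $u\in H^{q/2}(M)$. Choose $\chi\in C_c^\infty(N;[0,1])$ equal to $1$ on an open set $N'\supset M$. Since $\pi$ is a submersion, $\widetilde u=\chi\cdot(u\circ\pi)$ lies in $H^{q/2}(\TT^n)$. Hence $T_{\widetilde u}(R)=o(R^{-q})$.

Take a cubical grid so fine that the union $Z$ of its closed cubes meeting $M$ lies in $N'$. Let $X$ be the $q$-skeleton of $Z$. The inclusion of the $q$-skeleton of $M$ into $Z$ is homotopic to a map into $X$, so $\ran\Pi$ is non-trivial over $X$. As $\widetilde u$ is a frame on $N'$, Proposition~\ref{prop:lower} gives $T_{\widetilde u}(R)\ge cR^{-q}$, a contradiction.

\smallskip
\emph{Construction of the frame.}
The bundle $\ran\Pi=\pi^*\mathcal E$ is trivial over finite complexes of dimension less than $q$. So Proposition~\ref{prop:frame} applies for large $\ell$, and it gives a set $\Sigma$ and a frame $u$. By Sard's theorem we may choose $k^0$ so that, for every $I$ with $|I|=q$, the point $0$ is a regular value of
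\[
M\ni k\mapsto\big(\ell(k_i-k^0_i)\big)_{i\in I}\in\TT^q.
\]
Then
\begin{equation}\label{eq:volume}
\vol\{k\in M:\delta(k)\le t\}\le Ct^q,\qquad t>0.
\end{equation}

Apply Lemma~\ref{lem:phase} with $h_0=1/4$, so that $g_0=0$. As classes we take the intersections of $S_j$ with the $2^n$ cosets of $2h_j\ZZ^n$ in $h_j\ZZ^n$. For a class $\mathcal C_l$ of scale $h$, let $\mathcal C_l'$ consist of those $p$ whose cube $\{|k-p|_\infty<h\}$ meets $M$. The other points do not contribute on $M$, and we give them the sign $+1$. For $p\in\mathcal C_l'$, the doubled cube meets $M$ in a set of volume comparable to $h^d$, on which $\delta\le11h$. The doubled cubes have bounded overlap, so \eqref{eq:volume} gives $|\mathcal C'_l|\le Ch^{q-d}$. Put
\[
U_l=\sum_{p\in\mathcal C'_l}\epsilon_{l,p}\,g_{l,p}\,u .
\]
Then $gu=\sum_lU_l$ a.e.\ on $M$, with bounded partial sums.

Suppose that the signs of the earlier classes have been chosen. For $m\in\NN$, let $\mathcal N_m$ be the set of functions $\chi e^{i\phi/h^2}$, where $\chi$ and $\phi$ run through a smallest $h^{d+2}$-net in $\mathcal F_m$. Thus $\log|\mathcal N_m|\le C_mh^{-d(d+2)/m}$. We apply Lemma~\ref{lem:signs} with $S=\mathcal C'_l$ and $L=Ch^{q-d}\ge1$. The indices are the pairs $\iota=(m,\omega)$ with $\omega\in\mathcal N_m$, and
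\[
v_{\iota,p}=\frac{1}{Ch^d}\int_M\omega\,g_{l,p}\,u\,d\!\vol\in\mathcal H^r,\qquad t_\iota^2=m+\log|\mathcal N_m| .
\]
Here $\sum_\iota e^{-t_\iota^2}=\sum_me^{-m}<1$, as required. Any function $\chi e^{i\phi/h^2}$ with $\chi,\phi\in\mathcal F_m$ is uniformly within $2h^d$ of an element of $\mathcal N_m$. Since $U_l$ is bounded and $h^d\le h^{(d+q)/2}$, the signs given by the lemma satisfy
\begin{equation}\label{eq:all-phases}
\Big\|\int_M\chi e^{i\phi/h^2}U_l\,d\!\vol\Big\|\le C_mh^{\alpha_m},\qquad\alpha_m:=\frac{d+q}{2}-\frac{d(d+2)}{2m},
\end{equation}
for all $m$ and all $\chi,\phi\in\mathcal F_m$. This defines $g$, and $gu$ is a measurable orthonormal frame of $\mathcal E$.

\smallskip
\emph{Fourier decay.}
Let $\kappa$ be a coordinate chart. Jacobians and changes of trivialization only introduce smooth factors. It therefore suffices to estimate $\sum_lI_l(\xi)$, where
\[
I_l(\xi)=\int_M\chi\,e^{-2\pi i\xi\cdot\kappa}\,U_l\,d\!\vol
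\]
and $\chi$ is real, smooth and compactly supported in the chart. We extend $\kappa$ from a neighbourhood of $\supp\chi$ to a smooth map $M\to\RR^d$. By Lemma~\ref{lem:phase}\,(c) and \eqref{eq:symbol}, each function $\chi g_{l,p}u$ has support of volume $\mathcal O(h^d)$, and its derivatives of order $J$ are $\mathcal O(h^{-J})$. Integration by parts in the chart gives
\begin{equation}\label{eq:ibp}
\|I_l(\xi)\|\le C_Jh^q\langle h\xi\rangle^{-J}\qquad\text{for every }J.
\end{equation}
If $q=d$, summing \eqref{eq:ibp} over the classes with $J=d+1$ gives $\mathcal O(|\xi|^{-d})$. So in this case the exponent $(d+q)/2=d$ is admissible.

In general, fix $\eta\in(0,\frac12)$ and $m$ with $\alpha_m>0$, and put $h_*=|\xi|^{-1+\eta}$. By \eqref{eq:ibp}, the classes of scale $h\ge h_*$ contribute $\mathcal O(|\xi|^{-\infty})$. For $h<h_*$, the function $\phi=-2\pi h^2\,\xi\cdot\kappa$ has $C^m$ norm $\mathcal O(|\xi|^{-1+2\eta})$, so it lies in $\mathcal F_m$ once $|\xi|$ is large. Also, $\chi$ is a constant multiple of an element of $\mathcal F_m$. By \eqref{eq:all-phases}, these classes contribute $\mathcal O(h_*^{\alpha_m})$. Hence
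\[
\sum_l\|I_l(\xi)\|=\mathcal O\big(|\xi|^{-(1-\eta)\alpha_m}\big).
\]
The frame $gu$ does not depend on $\eta$ or $m$. Taking $\eta$ small and $m$ large shows that it has every exponent $\alpha<(d+q)/2$.
\end{proof}

\end{document}
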